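\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp \textit{a priori} error bounds for least-squares Petrov--Galerkin\\ projection in nonlinear model reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Least-squares Petrov--Galerkin (LSPG) projection is often more accurate than Galerkin projection, especially at an intermediate time step. The error bounds of Carlberg, Barone and Antil account for this only in part: they restrict the time step, grow exponentially with the Lipschitz constant, and involve the reduced solution itself.

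We bound the LSPG error by the root sum of squares of the best-approximation errors, for every A-stable linear multistep scheme. The constant depends on a one-sided Lipschitz constant and on the variation of the Jacobian, but not on stiffness. For linear dissipative systems it equals one, and LSPG is exactly minimax optimal among methods that evaluate the velocity only on the trial subspace. For such systems with Lipschitz constant $\kappa$, the worst-case ratio of error to projection error at time $T$ is of order $\min\{\kappa T,\sqrt{T/\dt}+\kappa\sqrt{T\dt}\}$ for LSPG and $\kappa T$ for Galerkin. The dependence on the variation of the Jacobian is also sharp. Over all nonlinear dissipative systems, the worst-case LSPG constant after $n$ backward Euler steps is exactly $2^n-1$, whereas Galerkin projection attains the optimal order $n$.
\end{abstract}

\noindent\textit{Keywords:} model reduction, least-squares Petrov--Galerkin projection, Galerkin projection, A-stability, optimal recovery

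\section{Introduction}

Design, control and uncertainty quantification often call for more simulations of a large dynamical system than can be afforded at full resolution. Projection-based reduced-order models (ROMs) lower the cost by confining the state to a low-dimensional trial subspace. Once the subspace is fixed, accuracy is decided by the rule that selects a state from it. The natural benchmark for this rule is the best approximation that the subspace allows.

The two standard rules are Galerkin projection, which makes the residual orthogonal to the subspace, and least-squares Petrov--Galerkin (LSPG) projection \cite{CBF,GNAT}, which minimizes the time-discrete residual at each step. Carlberg, Barone and Antil \cite[Section 6.1]{CBA} derived error bounds for both under linear multistep integration. Their bounds for implicit schemes require $\dt=O(1/\kappa)$, where $\kappa$ is the Lipschitz constant of the velocity, and grow exponentially in $\kappa T$. For the second-order backward differentiation formula (BDF2), the closed-form bounds carry a further factor $(8/3)^n$ after $n$ steps. Moreover, their \textit{a priori} LSPG bound contains a projector that depends on the LSPG solution. They also observed that LSPG is most accurate at an intermediate time step, and supported this observation by examining an upper bound.

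Later work has addressed parts of the problem; Ref.~\cite{PYTI} gives a review. Huang et al.\ \cite{Huang} proved stability of LSPG for backward Euler applied to linear systems with a contractive step. Choi and Carlberg \cite{Choi} obtained best-approximation bounds for a different method, space--time LSPG, in the Lipschitz setting; see also Ref.~\cite{WLS}. Zhang et al.\ \cite{Zhang}, de Le\'on and Lasser \cite{dLL}, and Mu\~noz-Matute and Rojas \cite{MR} analyzed residual minimization with one-step schemes, including stiff problems, through bounds in terms of the computed residuals. F\"uhrer, Heuer and Sen Gupta \cite{FHS} proved quasi-optimal estimates for a backward Euler minimum-residual scheme for the heat equation.

The closest \textit{a priori} results come from the streamline-diffusion method \cite{JNP}. For a linear, time-independent, skew-symmetric operator, LSPG coincides with that method for a particular stabilization parameter. Burman \cite{Burman} proved its stability and convergence for linear transport with A-stable schemes, including BDF2. Burman, Hansbo and Larson \cite{BHL} recently treated skew-symmetric systems with the $\theta$-method and, under CFL conditions, with Adams schemes. Their upper bound already displays the balance between $\dt^{-1/2}$ and $\dt^{1/2}$ that appears below. It has an unspecified constant and involves two time derivatives of the projection error.

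These results leave three questions. (1) Is the LSPG error controlled by the best-approximation error alone, for stiff nonlinear systems and multistep schemes? (2) For linear systems, can another projection do better, and is the benefit of an intermediate time step a property of the error or only of its upper bounds? (3) Does the linear theory extend to all nonlinear dissipative systems? Our answers are as follows.
\begin{enumerate}
\item Error analysis
\begin{itemize}
\item For every A-stable scheme, the LSPG error is bounded by the $\ell^2$-norm in time of the best-approximation errors $\eps_j$, with a constant independent of stiffness (Theorem~\ref{thm:main} and Corollary~\ref{cor:smooth}).
\item For linear dissipative systems the constant is one, for every time step (Corollary~\ref{cor:linear}).
\item In the Lipschitz setting of Ref.~\cite{CBA}, a bound uniform in $\dt$ holds for every zero-stable scheme (Theorem~\ref{thm:zero}).
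\end{itemize}
\item Optimality for linear dissipative systems
\begin{itemize}
\item LSPG is exactly minimax optimal among methods that evaluate the velocity only on the trial subspace (Theorem~\ref{thm:minimax}).
\item We determine its worst-case error as a function of $\dt$, up to constants. The minimum occurs at $\dt\asymp1/\kappa$, where LSPG improves on Galerkin by a factor $\sqrt{\kappa T}$ (Theorem~\ref{thm:timestep}).
\end{itemize}
\item Limits for nonlinear dissipative systems
\begin{itemize}
\item The answer to (3) is negative. The exponential factor in Theorem~\ref{thm:main} is necessary for backward Euler and BDF2, up to the constant in the exponent (Theorem~\ref{thm:growth}).
\item Without a bound on the variation of the Jacobian, the ranking of the two projections is reversed (Theorem~\ref{thm:reverse} and Table~\ref{tab}).
\end{itemize}
\end{enumerate}

\begin{table}[ht]
\centering
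\begin{tabular}{lccc}
\hline
 & Galerkin & LSPG & best trial-space method\\
\hline
linear dissipative & $\asymp n$ & $\asymp\sqrt n$ & $\asymp\sqrt n$\\
nonlinear dissipative & $\asymp n$ & $2^n-1$ & $\asymp n$\\
\hline
\end{tabular}
\caption{Worst-case ratio of the error after $n$ backward Euler steps to $\max_{j\le n}\eps_j$.}
\label{tab}
\end{table}

Several of our tools are classical. We use Minty's correspondence between monotone and nonexpansive maps \cite{Minty}, Dahlquist's link between A-stability and nonlinear stability \cite{Dahlquist}, exponential weights from input--output stability theory \cite{Zames}, and the two-point argument of optimal recovery \cite{MRiv}.

Sections \ref{sec:fom} and \ref{sec:rom} define the full-order and reduced-order models. Section~\ref{sec:error} proves the upper bounds. Sections \ref{sec:linear} and \ref{sec:nonlinear} prove the lower bounds for linear and nonlinear systems, and Section~\ref{sec:concl} concludes.

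Throughout, $\|\cdot\|$ is the Euclidean norm or the induced matrix norm, and superscripts on vectors are time indices. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the time integrator. We write $a\asymp b$ if $cb\le a\le Cb$, and $T=n\dt$ for the time elapsed after $n$ steps.

\section{Full-order model}\label{sec:fom}

\subsection{Continuous representation}
The full-order model (FOM) is
\begin{equation}\label{eq:ode}
\frac{dx}{dt}=f(x,t),\qquad x(t)\in\R^N,
\end{equation}
where $f(\cdot,t)$ is continuous. When $f(\cdot,t)$ is $C^1$, we denote its Jacobian by $J(\cdot,t)$. The system is \emph{dissipative} if $\ip{f(y,t)-f(z,t)}{y-z}\le0$ for all $y,z,t$. It is \emph{linear dissipative} if in addition $f(y,t)=Ay+b(t)$ with a constant matrix $A$.

\subsection{Discrete representation}
Consider a linear $k$-step scheme with $\alpha_0=1$ and $\sum_j\alpha_j=0$, on a uniform grid whose starting values have indices $1-k,\dots,0$. The residual of a trajectory $z$ is
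\begin{equation}
r^n[z]=\sum_{j=0}^k\alpha_jz^{n-j}-\dt\sum_{j=0}^k\beta_jf(z^{n-j},t^{n-j}),\qquad n\ge1.
\end{equation}
The time-discrete FOM solution has zero residual. Only the values of $f$ at grid times enter, so our examples specify only those values.

By a \emph{sequence} we mean $z=(z^j)_{j\ge1}$, extended by zero for $j\le0$. A real power series $a(\zeta)=\sum_la_l\zeta^l$ acts on sequences by $(az)^n=\sum_la_lz^{n-l}$. Let $\ip yz_{[n]}=\sum_{j=1}^n\ip{y^j}{z^j}$, with associated norm $\|\cdot\|_{[n]}$. If $a$ is analytic on the closed unit disk, then
\begin{equation}\label{eq:parseval}
\|az\|_{[n]}\le\max_{|\zeta|\le1}|a(\zeta)|\,\|z\|_{[n]},\qquad\text{and}\qquad
\|az\|_{[n]}\le\max_{|\zeta|\le1}|a(\zeta)|\,\|z\|_{[n-1]}\quad\text{if }a(0)=0.
\end{equation}
To see this, set to zero the entries of $z$ that do not affect the left-hand side and apply Parseval's identity.

Let $\alpha(\zeta)=\sum_j\alpha_j\zeta^j$ and $\beta(\zeta)=\sum_j\beta_j\zeta^j$. The scheme is \emph{A-stable} if $\beta_0>0$ and $\alpha(\zeta)-\lambda\beta(\zeta)\ne0$ whenever $|\zeta|\le1$ and $\operatorname{Re}\lambda<0$. Backward Euler, the trapezoidal rule and BDF2 are examples. \emph{Except in Section~\ref{sec:zero}, the scheme is A-stable.} We define
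\begin{equation}
\tau=\beta_0\dt,\qquad \sigma=\frac{\beta}{\beta_0},\qquad s=\frac{\sigma-\alpha}{\sigma+\alpha},\qquad m=\frac2{\sigma+\alpha},\qquad F^n(z)=z-\tau f(z,t^n).
\end{equation}
On the closed unit disk, A-stability gives $\sigma+\alpha\ne0$ and $\operatorname{Re}(\alpha\bar\sigma)\ge0$. Hence $s$ and $m$ are analytic there, $|s|\le1$, $s(0)=0$ and $\sigma(1)\neq0$. The Taylor coefficients $m_l$ decay geometrically, so the constants
\begin{equation}
K_0=\sum_{l\ge0}|m_l|,\qquad K=\max_{|\zeta|\le1}\frac1{|m(\zeta)|}\;\sum_{l\ge0}(1+l)|m_l|
\end{equation}
are finite. They depend only on the scheme.

\section{Galerkin and least-squares Petrov--Galerkin ROMs}\label{sec:rom}

Let $\Phi\in\R^{N\times p}$ have orthonormal columns, and set $V=\operatorname{Ran}\Phi$ and $\Pi=\Phi\Phi^T$. The trial subspace is $\V=x_0+V$. Given starting values in $\V$, the Galerkin solution $x_G^n\in\V$ satisfies $\Pi r^n[x_G]=0$. An \emph{LSPG solution} is obtained by choosing $x_P^n\in\V$ to minimize $\|r^n[x_P]\|$ with the earlier states held fixed. If $f(\cdot,t)$ is $C^1$, this implies
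\begin{equation}\label{eq:stat}
\ip{r^n[x_P]}{(I-\beta_0\dt\,J(x_P^n,t^n))w}=0\qquad\text{for all }w\in V.
\end{equation}
Any trajectory in $\V$ that satisfies \eqref{eq:stat} is called a \emph{stationary LSPG solution}.

Both ROMs are \emph{trial-space methods}. By this we mean deterministic rules that return states in $\V$ using only the scheme, $\dt$, $x_0$, $\Phi$, the starting values, and the restrictions of $f(\cdot,t^j)$ to $\V$ for all $j$, including future times. Residual minimization over time windows or over the whole time interval also belongs to this class. Methods that use $f$ off $\V$, or snapshot information beyond the basis, do not.

We compare the ROMs with a reference trajectory $x$ in $\R^N$ that has the same starting values, and we call $\xi^n=r^n[x]$ its defect. For the time-discrete FOM solution, $\xi=0$. One may also take the exact solution of \eqref{eq:ode} for $n\ge1$. Then $\xi$ is the local truncation error, and any starting errors appear in $\xi^1,\dots,\xi^k$. The quality of the trial subspace is measured by
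\begin{equation}\label{eq:eps}
d_n=\min_{v\in\V}\|x^n-v\|,\qquad \eps_n=\inf_{v\in\V}\|F^n(x^n)-F^n(v)\|.
\end{equation}
Neither quantity involves a ROM solution. If $\bar x^n$ is the orthogonal projection of $x^n$ onto $\V$, then
\begin{equation}\label{eq:epsd}
\eps_n\le d_n+\tau\|f(x^n,t^n)-f(\bar x^n,t^n)\|.
\end{equation}

\section{Error analysis}\label{sec:error}

We replace Lipschitz continuity by the following two assumptions.
\begin{itemize}
\item[$(\mathbf A_1)$] There is $\mu\ge0$ with $\tau\mu<1$ such that $\ip{f(x^j,t^j)-f(y,t^j)}{x^j-y}\le\mu\|x^j-y\|^2$ for all $y\in\V$ and $j\ge1$.
\item[$(\mathbf A_2)$] The map $f(\cdot,t)$ is $C^1$, and $\|[J(y,t^i)-J(y',t^j)]\Phi\|\le\Lambda$ for all $y,y'\in\V$ and $i,j\ge1$.
\end{itemize}
A $C^1$ velocity with Lipschitz constant $\kappa$ satisfies both inequalities with $\mu=\kappa$ and $\Lambda=2\kappa$. The same constants remain valid after adding a linear dissipative term of arbitrary size.

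By the Cauchy--Schwarz inequality, $(\mathbf A_1)$ gives
\begin{equation}\label{eq:coercive}
(1-\tau\mu)\|x^j-y\|\le\|F^j(x^j)-F^j(y)\|,\qquad y\in\V.
\end{equation}
Thus LSPG solutions exist, and the infimum defining $\eps_j$ is attained at some $v^j\in\V$.

Let $\rho$ be the largest number in $(0,1]$ such that
\begin{equation}\label{eq:rho}
|s(\zeta)|\le\frac{1-\tau\mu}{1+\tau\mu}\qquad\text{for }|\zeta|\le\rho.
\end{equation}
The Schwarz lemma gives $\rho\ge(1-\tau\mu)/(1+\tau\mu)$, so that $\rho^{-n}\le\exp(2\beta_0\mu T/(1-\tau\mu))$. In particular, $\rho=1$ if $\mu=0$. For backward Euler, $\rho=1-\mu\dt$.

\subsection{A stability estimate}
The next lemma rests on the fact that $s$ is a contraction with a delay of one step. It therefore compares a sum of squares over $n$ steps with the same sum over $n-1$ steps, and the difference is the error at step $n$.

\begin{lemma}[Stability under nearly orthogonal residuals]\label{lem:key}
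Let $\mu,\nu\ge0$ satisfy $\tau\mu<1$ and $\omega:=K\nu\le1/3$. Let $\delta,g,\xi,r,\eta$ be sequences in $\R^N$, and set $e=\delta-\tau g$. Suppose that, for $1\le j\le i\le n$,
\begin{enumerate}
\item[(a)] $(\alpha\delta-\tau\sigma g)^j=\xi^j-r^j$,
\item[(b)] $\ip{g^j}{\delta^j}\le\mu\|\delta^j\|^2$,
\item[(c)] $|\ip{e^i-\eta^i}{r^j}|\le\nu(1+i-j)(\|e^i\|+\|\eta^i\|)\|r^j\|$.
\end{enumerate}
Then
\begin{equation}
(1-\tau\mu)\|\delta^n\|\le\|e^n\|\le\exp(3\omega\sqrt n+\omega^2n)\Bigg[\Big(\sum_{j=1}^n\rho^{2(j-n)}\|\eta^j\|^2\Big)^{1/2}+2K_0\sum_{j=1}^n\rho^{j-n}\|\xi^j\|\Bigg].
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1: contraction.} The first inequality follows from $\ip{e^j}{\delta^j}\ge(1-\tau\mu)\|\delta^j\|^2$. Set $u=\delta+\tau g$. Then
\[
\|u^j\|^2=\|e^j\|^2+4\tau\ip{g^j}{\delta^j}\le\Big(\frac{1+\tau\mu}{1-\tau\mu}\Big)^2\|e^j\|^2.
\]
Substituting $\delta=(e+u)/2$ and $\tau g=(u-e)/2$ into (a) gives
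\begin{equation}\label{eq:cayley}
\tfrac12(\sigma+\alpha)e-\tfrac12(\sigma-\alpha)u=\xi-r,\qquad\text{that is,}\qquad e=su+m(\xi-r).
\end{equation}
For any sequence $z$, write $\tilde z^j=\rho^jz^j$. Let $s_\rho(\zeta)=s(\rho\zeta)$ and $m_\rho(\zeta)=m(\rho\zeta)$, and define $\chi=m_\rho\tilde\xi$ and $w=m_\rho\tilde r$. Then $\tilde e-(\chi-w)=s_\rho\tilde u$. By \eqref{eq:parseval} and \eqref{eq:rho}, $\|\tilde e-(\chi-w)\|_{[l]}\le\|\tilde e\|_{[l-1]}$ for every $l\le n$. Squaring and cancelling yields
\begin{equation}\label{eq:energy}
\|\tilde e^l\|^2+\|\chi-w\|_{[l]}^2\le2\ip{\tilde e}{\chi-w}_{[l]}.
\end{equation}

\underline{Step 2: the residual term.} Condition (c) also holds for the weighted sequences, and $w^i=\sum_{j\le i}m_{i-j}\rho^{i-j}\tilde r^j$. Young's convolution inequality, followed by \eqref{eq:parseval} applied to $\tilde r=m_\rho^{-1}w$, gives
\[
|\ip{\tilde e-\tilde\eta}{w}_{[l]}|\le\nu\sum_{i\ge0}(1+i)|m_i|\,\big(\|\tilde e\|_{[l]}+\|\tilde\eta\|_{[l]}\big)\|\tilde r\|_{[l]}\le\omega\big(\|\tilde e\|_{[l]}+\|\tilde\eta\|_{[l]}\big)\|w\|_{[l]}.
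\]
Define
\[
X_l=(1+\omega)\|\tilde\eta\|_{[l]}+\omega\|\tilde e\|_{[l]},\qquad Y_l=\sum_{j\le l}\|\chi^j\|,\qquad Z_l=\max_{j\le l}\|\tilde e^j\|.
\]
Then $|\ip{\tilde e}{w}_{[l]}|\le X_l\|w\|_{[l]}\le X_l(Y_l+\|\chi-w\|_{[l]})$ and $|\ip{\tilde e}{\chi}_{[l]}|\le Y_lZ_l$. Inserting these bounds into \eqref{eq:energy} and using $2X_lt-t^2\le X_l^2$, we obtain
\[
\|\tilde e^l\|^2\le2Y_lZ_l+2X_lY_l+X_l^2.
\]
The right-hand side is nondecreasing in $l$, so it also bounds $Z_l^2$. Hence $(Z_l-Y_l)^2\le(X_l+Y_l)^2$, which gives $Z_l\le X_l+2Y_l$. Therefore
\begin{equation}\label{eq:pregronwall}
\|\tilde e^l\|\le H+\omega\|\tilde e\|_{[l]}\quad(l\le n),\qquad H:=(1+\omega)\|\tilde\eta\|_{[n]}+2K_0\sum_{j\le n}\|\tilde\xi^j\|.
\end{equation}

\underline{Step 3: Gronwall argument.} If $\omega=0$, we are done. Otherwise set $\lambda=\omega\sqrt n$ and $\gamma=(1+1/\lambda)\omega^2=\omega^2+\omega/\sqrt n\le4/9$. By \eqref{eq:pregronwall},
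\[
\|\tilde e^l\|^2\le S_l:=(1+\lambda)H^2+\gamma\|\tilde e\|_{[l]}^2 .
\]
Thus $S_l-S_{l-1}\le\gamma S_l$, and
\[
S_n\le(1-\gamma)^{-n}(1+\lambda)H^2\le\exp(2\gamma n+\lambda)H^2=\exp(3\omega\sqrt n+2\omega^2n)H^2.
\]
Take square roots, use $1+\omega\le\exp(\omega\sqrt n)$, and divide by $\rho^n$.
\end{proof}

\subsection{\textit{A priori} error bounds for the LSPG ROM}
We can now state the main result.

\begin{theorem}[Global \textit{a priori} LSPG error bound: A-stable schemes]\label{thm:main}
Assume $(\mathbf A_1)$, $(\mathbf A_2)$ and $\omega:=K\tau\Lambda/(1-\tau\mu)\le1/3$. Then every stationary LSPG solution satisfies, for all $n\ge1$,
\begin{equation}\label{eq:main}
\begin{aligned}
(1-\tau\mu)\|x^n-x_P^n\|&\le\|F^n(x^n)-F^n(x_P^n)\|\\
&\le\exp(3\omega\sqrt n+\omega^2n)\Bigg[\Big(\sum_{j=1}^n\rho^{2(j-n)}\eps_j^2\Big)^{1/2}+2K_0\sum_{j=1}^n\rho^{j-n}\|\xi^j\|\Bigg].
\end{aligned}
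\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} with
\begin{equation}\label{eq:choice}
\delta^j=x^j-x_P^j,\quad g^j=f(x^j,t^j)-f(x_P^j,t^j),\quad r^j=r^j[x_P],\quad\eta^j=F^j(x^j)-F^j(v^j).
\end{equation}
Then $e^j=F^j(x^j)-F^j(x_P^j)$ and $\|\eta^j\|=\eps_j$. Condition (a) is the difference of the two residuals, and (b) is $(\mathbf A_1)$. For (c), note that $e^i-\eta^i=F^i(v^i)-F^i(x_P^i)$ and $v^i-x_P^i\in V$. With $z_\theta=x_P^i+\theta(v^i-x_P^i)$, stationarity \eqref{eq:stat} at step $j$ gives
\begin{equation}\label{eq:nearorth}
\ip{e^i-\eta^i}{r^j}=\tau\int_0^1\ip{[J(x_P^j,t^j)-J(z_\theta,t^i)](v^i-x_P^i)}{r^j}\,d\theta.
\end{equation}
By \eqref{eq:coercive}, $(1-\tau\mu)\|v^i-x_P^i\|\le\|\eta^i\|+\|e^i\|$. Hence (c) holds with $\nu=\tau\Lambda/(1-\tau\mu)$.
\end{proof}

For $\tau\mu\le1/2$ we have $\omega^2n\le C\Lambda^2T\dt$. The exponential prefactor in \eqref{eq:main} therefore tends to one as $\dt\to0$ at fixed $T$. For linear systems it is absent.

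\begin{corollary}[Linear dissipative systems]\label{cor:linear}
Let the system be linear dissipative, let $\xi=0$, and set $B=I-\beta_0\dt A$. For every A-stable scheme, every $\dt>0$ and every trial subspace,
\begin{equation}\label{eq:linear}
\|x^n-x_P^n\|^2\le\|B(x^n-x_P^n)\|^2\le\sum_{j=1}^n\min_{v\in\V}\|B(x^j-v)\|^2.
\end{equation}
\end{corollary}

\begin{proof}
Take $\mu=\Lambda=0$ in Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[Proper orthogonal decomposition]
The right-hand side of \eqref{eq:linear} is the objective of proper orthogonal decomposition in the norm $\|B\cdot\|$. Suppose that this basis is used and that the starting values equal $x_0$. Then the squared LSPG error at every step up to $n$ is at most the sum of squares of the discarded singular values of $B[x^1-x_0\ \cdots\ x^n-x_0]$.
\end{remark}

Assumption $(\mathbf A_2)$ excludes quadratic velocities. To treat them, we first record a crude one-step bound. We retain the notation of \eqref{eq:choice}.

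\begin{lemma}[Local LSPG error bound]\label{lem:local}
Assume $(\mathbf A_1)$ with $\tau\mu\le1/2$, and let $\xi=0$. Every LSPG solution satisfies
\[
\|e^n\|\le\eps_n+C\max_{1\le j\le k}\|e^{n-j}\|.
\]
For backward Euler, $\|e^n\|\le\eps_n+2\|\delta^{n-1}\|$.
\end{lemma}

\begin{proof}
Let $h^n=\sum_{j=1}^k(\sigma_je^{n-j}+(\alpha_j-\sigma_j)\delta^{n-j})$. The residual of a candidate $v\in\V$ at step $n$ is $-(F^n(x^n)-F^n(v)+h^n)$. Comparing $x_P^n$ with $v^n$ gives $\|e^n+h^n\|\le\eps_n+\|h^n\|$, so $\|e^n\|\le\eps_n+2\|h^n\|$. Now use \eqref{eq:coercive}. For backward Euler, $h^n=-\delta^{n-1}$.
\end{proof}

\begin{corollary}[Velocities with a Lipschitz Jacobian]\label{cor:smooth}
Assume $(\mathbf A_1)$ with $\tau\mu\le1/2$, and let $\xi=0$. Suppose that $\|x^j-x^{j-1}\|\le D\dt$, that $f(\cdot,t)$ is $C^1$, and that
\[
\|[J(y,t)-J(y',t')]\Phi\|\le M\|y-y'\|+M'|t-t'|\qquad(y,y'\in\V).
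\]
Let $\mathcal E=(\sum_{j\le n}\rho^{2(j-n)}\eps_j^2)^{1/2}$. There is $c>0$, depending only on the scheme, such that if
\[
\sqrt{T\dt}\,\big[M\mathcal E+(MD+M')\dt\big]\le c,
\]
then every LSPG solution satisfies $\|F^l(x^l)-F^l(x_P^l)\|\le2\mathcal E$ for all $l\le n$.
\end{corollary}

\begin{proof}
Suppose that the claim holds before step $l$. Lemma~\ref{lem:local} gives $\|e^l\|\le C\mathcal E$. By \eqref{eq:coercive}, both $v^i$ and $x_P^i$ lie within $C\mathcal E$ of $x^i$ for all $i\le l$. For $j\le i\le l$, the Jacobian difference in \eqref{eq:nearorth}, restricted to $V$, therefore has norm at most $CM\mathcal E+(i-j)(MD+M')\dt$. Thus condition (c) of Lemma~\ref{lem:key} holds up to step $l$ with $\nu=C\dt\,[M\mathcal E+(MD+M')\dt]$. For $c$ small enough, $\omega\sqrt n\le1/5$. The lemma then gives $\|e^l\|\le\exp(16/25)\mathcal E\le2\mathcal E$.
\end{proof}

\subsection{\textit{A priori} error bound for the Galerkin ROM}
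For comparison, we derive the corresponding Galerkin estimate, which is essentially a consequence of G-stability \cite{Dahlquist}. It involves the $\ell^1$-norm of the $\eps_j$ instead of the $\ell^2$-norm, but does not need $(\mathbf A_2)$.

\begin{corollary}[Galerkin error bound: A-stable schemes]\label{cor:gal}
If the system is dissipative and $\xi=0$, then $\|x^n-x_G^n\|\le C\sum_{j\le n}\eps_j$.
\end{corollary}

\begin{proof}
Let $z$ be any trajectory in $\V$ with the given starting values. Apply Lemma~\ref{lem:key} with $\delta=z-x_G$, $g^j=\Pi(f(z^j,t^j)-f(x_G^j,t^j))$, defect $\Pi r[z]$, $r=\eta=0$ and $\mu=\nu=0$. This gives
\begin{equation}\label{eq:galstab}
\|z^n-x_G^n\|\le2K_0\sum_{j\le n}\|\Pi r^j[z]\|.
\end{equation}
Take $z^j=v^j$, and let $\eta$ now be as in \eqref{eq:choice}. Then $r[z]=(\sigma-\alpha)(x-z)-\sigma\eta$ and $\|x^j-z^j\|\le\|\eta^j\|=\eps_j$, which proves the claim.
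\end{proof}

\subsection{Zero-stable schemes}\label{sec:zero}
The bounds of Ref.~\cite{CBA} also apply to schemes that are not A-stable. In that Lipschitz setting, a standard Gronwall argument gives a bound uniform in $\dt$ whenever the scheme is zero-stable, that is, whenever $1/\alpha$ has bounded Taylor coefficients.

\begin{theorem}[Time-step-independent LSPG error bound: zero-stable schemes]\label{thm:zero}
Let the scheme be zero-stable, let $f(\cdot,t)$ be $C^1$ with Lipschitz constant $\kappa$, and let $\xi=0$. If $q:=|\beta_0|\kappa\dt\le q_0<1$, then every LSPG solution satisfies
\[
\|x^n-x_P^n\|\le C\Big(d_n+\kappa\dt\sum_{j<n}\exp\big(C\kappa(n-j)\dt\big)\,d_j\Big),
\]
where $C$ depends only on the scheme and on $q_0$.
\end{theorem}

\begin{proof}
Define $\delta$, $g$ and $r$ by \eqref{eq:choice}. Stationarity \eqref{eq:stat} gives $\|\Pi r^j\|\le q\|r^j\|$. If $\beta_0\ne0$, then $\kappa\dt\le1/|\beta_0|$, and comparing $x_P^j$ with the candidate $\bar x^j$ gives $\|r^j\|\le C(d_j+\sum_{i=1}^k\|\delta^{j-i}\|)$. If $\beta_0=0$, then $\Pi r^j=0$.

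Next, $\Pi\delta=\alpha^{-1}\Pi(\dt\,\beta g-r)$. The series $1/\alpha$ and $\beta/\alpha$ have bounded coefficients, and the constant term of the latter is $\beta_0$. Since $d_j=\|(I-\Pi)\delta^j\|\le\|\delta^j\|$, we obtain
\[
\|\delta^n\|\le d_n+\|\Pi\delta^n\|\le Cd_n+q\|\delta^n\|+C\kappa\dt\sum_{j<n}\|\delta^j\|.
\]
Absorb $q\|\delta^n\|$ into the left-hand side and apply the discrete Gronwall inequality.
\end{proof}

\section{Optimality for linear dissipative systems}\label{sec:linear}

From now on $\xi=0$, so errors are measured against the time-discrete FOM, as in Ref.~\cite{CBA}. The examples in this section have zero starting values and $b(t^j)=0$ for $j\le0$. Any sequence $x$ is then the FOM solution for the forcing defined by
\begin{equation}\label{eq:forcing}
\tau\sigma b=\alpha x-\tau\sigma Ax.
\end{equation}
This equation determines $b$ recursively because $\sigma(0)=1$.

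\subsection{Minimax optimality}
Whatever error LSPG makes on one problem, every trial-space method makes at least that error on some problem with the same best-approximation errors.

\begin{theorem}[LSPG is minimax optimal]\label{thm:minimax}
Given a linear dissipative problem, there are two linear dissipative problems, indexed by $\pm$, with the following properties. They have the same $N$, $p$ and $(\eps_j)$ as the given problem. They share a trial subspace $W$ and starting values, and their velocities agree on $W$. Finally,
\[
\max_\pm\|B_\pm(x_\pm^n-y)\|\ge\|B(x^n-x_P^n)\|\qquad\text{for all }y\in W\text{ and }n\ge1.
\]
Consequently, over all linear dissipative problems with prescribed $\eps_1,\dots,\eps_n$, no trial-space method has a smaller worst-case error in the norm $\|B\cdot\|$ than LSPG.
\end{theorem}

\begin{proof}
Let $U=2B^{-1}-I$. Since $\|UBz\|^2-\|Bz\|^2=4\tau\ip{Az}{z}$, dissipativity is equivalent to $\|U\|\le1$. Choose orthonormal coordinates in which $W:=BV$ equals $\R^p\times\{0\}$, and partition $U$ accordingly. Write $e=B(x-x_P)=(\theta,\eta)$, so that $\|\eta^j\|=\eps_j$. In \eqref{eq:cayley} we have $u=Ue$, and $r^j\perp W$ by \eqref{eq:stat}. The first block row of that equation is therefore
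\begin{equation}\label{eq:block}
(\sigma+\alpha)\theta=(\sigma-\alpha)(U_{11}\theta+U_{12}\eta).
\end{equation}
The matrix $I+U_{11}$ is invertible, because $\ip{(I+U)w}{w}=2\ip{B^{-1}w}{w}>0$ for $w\neq0$. We may thus define
\[
U_\pm=\begin{bmatrix}U_{11}&\pm U_{12}\\0&0\end{bmatrix},\qquad B_\pm=2(I+U_\pm)^{-1},\qquad A_\pm=\frac{I-B_\pm}\tau,\qquad x_\pm=B_\pm^{-1}(\pm\theta,\eta).
\]
Since $\|U_\pm\|\le1$, both $A_\pm$ are dissipative. The matrices $B_\pm$ agree on $W$ and map it onto itself. By \eqref{eq:block},
\[
\alpha x_\pm-\tau\sigma A_\pm x_\pm=\tfrac12\big[(\sigma+\alpha)-(\sigma-\alpha)U_\pm\big](\pm\theta,\eta)=\big(0,\tfrac12(\sigma+\alpha)\eta\big).
\]
Hence \eqref{eq:forcing} gives the same forcing for both signs, and the two velocities agree on $W$. With trial subspace $W$, both problems have best-approximation errors $\|\eta^j\|=\eps_j$. For $y\in W$, write $B_\pm y=(w,0)$. Then
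\[
\max_\pm\|B_\pm(x_\pm^n-y)\|^2=\max_\pm\|\pm\theta^n-w\|^2+\|\eta^n\|^2\ge\|e^n\|^2.
\]
A trial-space method returns the same $y$ for both problems, which gives the last assertion.
\end{proof}

\begin{remark}[The constant one is attained]
For the trapezoidal rule, \eqref{eq:block} reads $\theta^j=U_{11}\theta^{j-1}+U_{12}\eta^{j-1}$. Let $U_{11}$ be the nilpotent forward shift on $\R^n$, let $U_{12}$ be the first unit vector, and let $\eta^j=\eps_j$ be arbitrary nonnegative numbers. The construction above then gives a problem with $b\perp W$, so $x_P=0$. Since $\|\theta^n\|^2=\sum_{j<n}\eps_j^2$, the second inequality in \eqref{eq:linear} is an equality.
\end{remark}

\subsection{Time-step selection}
The quantities $\eps_j$ are measured in a norm that depends on $\dt$. To compare time steps we use $d_j$ instead. Fix $n$, $\dt$ and $\kappa$. For a trial-space method $M$, let $\mathcal C_M$ be the least constant such that
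\[
\|x^n-x_M^n\|\le\mathcal C_M\max_{j\le n}d_j
\]
for all linear dissipative problems with $\|A\|\le\kappa$, in all dimensions and for all trial subspaces.

\begin{theorem}[Worst-case error as a function of the time step]\label{thm:timestep}
There is $n_0$, depending only on the scheme, such that for $n\ge n_0$ and $\kappa T\ge1$,
\begin{equation}
\mathcal C_P\asymp\min\Big\{\kappa T,\ \sqrt{T/\dt}+\kappa\sqrt{T\dt}\Big\},\qquad\mathcal C_G\asymp\kappa T,
\end{equation}
and $\mathcal C_M\ge c\sqrt{\kappa T}$ for every trial-space method $M$.
\end{theorem}

\begin{proof}
\underline{Upper bounds.} Let $d=\max_{j\le n}d_j$. By \eqref{eq:epsd} and \eqref{eq:linear}, $\mathcal C_P\le\sqrt n(1+\tau\kappa)$, which is of the order of the second term in the minimum.

Next let $w=x-\bar x$. Then $w^j\perp V$ and $r[\bar x]=-\alpha w+\tau\sigma Aw$. Thus $\|\Pi r^j[\bar x]\|\le C\tau\kappa d$, and \eqref{eq:galstab} gives $\mathcal C_G\le1+C\kappa T$.

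Let $Q$ be the orthogonal projector onto $BV$. For $z\in V$ we have $|\ip{w^j}{Bz}|=\tau|\ip{w^j}{Az}|\le\tau\kappa d\|Bz\|$. Hence $\|Qw^j\|\le\tau\kappa d$ and $\|Qr^j[\bar x]\|\le C\tau\kappa d$. Apply Lemma~\ref{lem:key} with $\delta=\bar x-x_P$, $g=A\delta$, defect $Qr[\bar x]$, $r=r[x_P]-(I-Q)r[\bar x]$ and $\eta=0$. Here $e^i\in BV$ and $r^j\perp BV$, so we may take $\mu=\nu=0$. This gives $\mathcal C_P\le1+C\kappa T$.

\underline{Lower bounds.} Take $N=2$, $\V=\R\times\{0\}$ and $x=(y,z)$, so that $d_j=|z^j|$. Define the forcing by \eqref{eq:forcing} and denote the right-hand side of that equation by $(R_1,R_2)$. The zero trajectory then has residual $-(R_1,R_2)$. Let $\phi^j=j$ for $j\ge1$. Because $\alpha(1)=0$,
\begin{equation}\label{eq:ramp}
|(\alpha\phi)^j|\le C,\qquad|(\sigma\phi)^j-\sigma(1)j|\le C.
\end{equation}
Recall that $\sigma(1)\ne0$.

\emph{Galerkin.} Take
\[
A=\begin{bmatrix}0&\kappa\\-\kappa&0\end{bmatrix},\qquad y=\tau\kappa\sigma\phi,\qquad z=\alpha\phi.
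\]
Then $R_1=0$, so $x_G=0$. By \eqref{eq:ramp}, $d\le C$ and $|y^n|\ge c\kappa T$ for $n\ge n_0$.

\emph{LSPG.} Let $a=\min\{\kappa/2,1/(\tau\sqrt n)\}$. Choose $\lambda\in\{0,\kappa/2\}$ to maximize $|1-\tau\lambda|$, so that $|1-\tau\lambda|\ge\max\{1,(1+\tau\kappa)/5\}$. Take
\[
A=\begin{bmatrix}0&a\\-a&-\lambda\end{bmatrix},\qquad y=\tau a\big((1-\tau\lambda)\sigma-\alpha\big)\phi,\qquad z=(\alpha+\tau^2a^2\sigma)\phi.
\]
This $A$ is dissipative with $\|A\|\le\kappa$, and $BV$ is spanned by $(1,\tau a)$. Moreover,
\[
R_1+\tau aR_2=(\alpha+\tau^2a^2\sigma)y-\tau a\big((1-\tau\lambda)\sigma-\alpha\big)z=0,
\]
so $x_P=0$. Since $\tau^2a^2n\le1$, we have $d\le C$. For $n\ge n_0$,
\[
|y^n|\ge c\,\tau an\,(1+\tau\kappa)\ge c\min\{\kappa T,\sqrt n(1+\kappa\dt)\}.
\]

\emph{Arbitrary methods.} Let $a=\frac12\sqrt{\kappa/T}$ and take
\[
A_\pm=\begin{bmatrix}-1/(2T)&\pm a\\0&-\kappa/2\end{bmatrix},\qquad x_\pm=(\pm y,z),\qquad y=\tau a\sigma\phi,\qquad z=\Big(\alpha+\frac\tau{2T}\sigma\Big)\phi.
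\]
Both matrices are dissipative, and $\|A_\pm\|\le\kappa$ because $\kappa T\ge1$. We have $R_1=0$, and $R_2$ does not depend on the sign. The two velocities therefore agree on $\V$, and any trial-space method has error at least $|y^n|\ge c\sqrt{\kappa T}$ on one of the problems. Again $d\le C$.
\end{proof}

The worst-case LSPG error thus has the Galerkin order $\kappa T$ for $\dt\le1/(\kappa^2T)$. It decreases like $\dt^{-1/2}$ until $\dt\asymp1/\kappa$, where it reaches the optimal order $\sqrt{\kappa T}$, and then increases like $\dt^{1/2}$. This occurs even though no time-discretization error is counted. Taking $\kappa=1/\dt$, for which $\eps_j\asymp d_j$, and using Corollaries \ref{cor:linear} and \ref{cor:gal} gives the first row of Table~\ref{tab}.

\begin{remark}[Choosing the time step from snapshots]
Let $E_0^2=\dt\sum_jd_j^2$ and $E_1^2=\dt\sum_j\|f(x^j,t^j)-f(\bar x^j,t^j)\|^2$. For linear and nonlinear systems alike, \eqref{eq:epsd} gives
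\[
\Big(\sum_j\eps_j^2\Big)^{1/2}\le\frac{E_0}{\sqrt{\dt}}+\beta_0\sqrt{\dt}\,E_1.
\]
This is the balance familiar from streamline diffusion \cite{JNP,BHL}. If $E_0$ and $E_1$ are treated as fixed time integrals, the right-hand side is smallest at $\dt=E_0/(\beta_0E_1)$. This suggests matching the time step to the time scale of the part of the solution that the basis discards, a quantitative form of the advice in Ref.~\cite{CBA}. It is a guideline: the best step for an individual problem may differ.
\end{remark}

\section{Limits for nonlinear dissipative systems}\label{sec:nonlinear}

The Galerkin bound of Corollary~\ref{cor:gal} holds for all dissipative systems, and one might hope that Theorem~\ref{thm:main} likewise holds without $(\mathbf A_2)$. We show that it does not, and determine the dependence on $\Lambda$ over its whole range.

\subsection{Backward differentiation formulas}
Let $\mathcal K(n,\Lambda)$ be the least constant such that $\|x^n-x_P^n\|\le\mathcal K(n,\Lambda)\max_{j\le n}\eps_j$ for every LSPG solution of every dissipative problem satisfying $(\mathbf A_2)$.

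\begin{theorem}[Sharp growth of the LSPG error: backward Euler and BDF2]\label{thm:growth}
Let the scheme be backward Euler or BDF2. For $\Lambda>0$, set $q=\tau\Lambda/2$ and $\vartheta=q^2/(1+q^2)$. Then, for all $n\ge1$,
\begin{equation}\label{eq:lower}
\mathcal K(n,\Lambda)\ge\frac{(1+\vartheta)^n-1}{\sqrt\vartheta},
\end{equation}
and
\begin{equation}\label{eq:twosided}
c\sqrt n\,\exp(cn\vartheta)\le\mathcal K(n,\Lambda)\le C\sqrt n\,\exp(Cn\vartheta).
\end{equation}
\end{theorem}

\begin{proof}
\underline{Inequality \eqref{eq:lower}.} Both schemes have $\sigma=1$. For a scalar sequence $y$, write $\hat y^j=-\sum_{i\ge1}\alpha_iy^{j-i}$. This equals $y^{j-1}$ for backward Euler and $y^{j-1}+\frac13(y^{j-1}-y^{j-2})$ for BDF2. Fix $\gamma\in(0,1)$ and define $y$ by
\[
y^j+1=(1+\gamma\vartheta)(\hat y^j+1),\qquad j\ge1.
\]
By induction, $y$ is nondecreasing and $y^n+1\ge(1+\gamma\vartheta)^n$. Let
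\[
c_j=\hat y^j+\gamma(\hat y^j+1),\qquad\psi_j(v)=q\min\{v+1,\ c_j-v\}.
\]
Then $\psi_j(v)^2=q^2\min\{(v+1)^2,(v-c_j)^2\}$. The quadratic $(v-a)^2+q^2(v-a')^2$ attains its minimum $\vartheta(a-a')^2$ at $v=a+\vartheta(a'-a)$. Since $\gamma<1$, it follows that
\begin{equation}\label{eq:tent}
(v-\hat y^j)^2+\psi_j(v)^2\ \text{ has the unique minimizer }v=y^j,\qquad\min_v\big(v^2+\psi_j(v)^2\big)\le\vartheta.
\end{equation}

For $\lambda>0$, let $\psi_{j,\lambda}$ be a mollification of $\psi_j$ at scale $\lambda$. Then $|\psi_{j,\lambda}'|\le q$, and $\psi_{j,\lambda}\to\psi_j$ uniformly as $\lambda\to0$. Take $\V=\R\times\{0\}\subset\R^2$, zero starting values, and
\[
\tau f\big((v,z),t^j\big)=\big(-\lambda v,\ \psi_{j,\lambda}(v)-q^2z/\lambda\big).
\]
The symmetric part of $\tau J$ has negative diagonal entries and determinant at least $3q^2/4$. Thus $f$ is dissipative. It is also Lipschitz and satisfies $(\mathbf A_2)$ with constant $2q/\tau=\Lambda$.

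The FOM solution is $x^j=(0,z^j)$, where $(1+q^2/\lambda)z^j=\hat z^j+\psi_{j,\lambda}(0)$. As $\lambda\to0$, we have $z^j\to0$ and $F^j(x^j)=(0,\hat z^j)\to0$. Since $F^j(v,0)=((1+\lambda)v,-\psi_{j,\lambda}(v))$, the second statement in \eqref{eq:tent} gives $\limsup_{\lambda\to0}\eps_j\le\sqrt\vartheta$.

Write $x_P^j=(y_P^j,0)$. Then $y_P^j$ minimizes $((1+\lambda)v-\hat y_P^j)^2+\psi_{j,\lambda}(v)^2$. If $y_P^i\to y^i$ for $i<j$, these objectives are uniformly coercive and converge locally uniformly to the first function in \eqref{eq:tent}. Hence $y_P^j\to y^j$. By induction, $\mathcal K(n,\Lambda)\ge y^n/\sqrt\vartheta$, and \eqref{eq:lower} follows on letting $\gamma\to1$.

\underline{Lower bound in \eqref{eq:twosided}.} Suppose that $n\vartheta\ge1$. Since $1+\vartheta\ge2^\vartheta$, inequality \eqref{eq:lower} gives
\[
\mathcal K(n,\Lambda)\ge\sqrt n\,\frac{2^{n\vartheta}-1}{\sqrt{n\vartheta}}\ge c\sqrt n\exp(cn\vartheta).
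\]
If $n\vartheta<1$, it suffices to show that $\mathcal K\ge c\sqrt n$. Linear problems satisfy $(\mathbf A_2)$, so for $n\ge n_0$ this is Theorem~\ref{thm:timestep} with $\kappa=1/\dt$. For $n<n_0$, velocities independent of the state show that $\mathcal K\ge1$.

\underline{Upper bound in \eqref{eq:twosided}.} If $\omega=2Kq\le1/3$, then $\omega^2\le C\vartheta$, and we use Theorem~\ref{thm:main} with $3\omega\sqrt n\le\frac94+\omega^2n$. Otherwise $\vartheta\ge c$, and Lemma~\ref{lem:local} gives $\mathcal K\le\exp(Cn)\le\exp(C'n\vartheta)$.
\end{proof}

In particular, for these schemes and $\Lambda\dt\le1$, the worst-case LSPG constant retains the order $\sqrt n$ precisely when $\Lambda^2T\dt$ remains bounded.

\subsection{Backward Euler}
Finally, we drop $(\mathbf A_2)$. For a trial-space method $M$, let $\mathcal K_M(n)$ be the least constant such that $\|x^n-x_M^n\|\le\mathcal K_M(n)\max_{j\le n}\eps_j$ for all dissipative problems with a Lipschitz velocity, with no bound on the Lipschitz constant.

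\begin{theorem}[Galerkin is optimal up to a constant: backward Euler]\label{thm:reverse}
For backward Euler,
\[
\mathcal K_P(n)=2^n-1,\qquad\mathcal K_G(n)\le2n,\qquad\mathcal K_M(n)\ge n/4\quad\text{for every trial-space method }M.
\]
\end{theorem}

\begin{proof}
\underline{LSPG.} Lemma~\ref{lem:local} and \eqref{eq:coercive} give $\|\delta^n\|\le\eps_n+2\|\delta^{n-1}\|$, so $\mathcal K_P(n)\le2^n-1$. The examples behind \eqref{eq:lower} are Lipschitz, and letting $\Lambda\to\infty$ gives equality.

\underline{Galerkin.} We have $F^n(x_G^n)-x_G^{n-1}\perp V$ and $F^n(x^n)=x^{n-1}$. Dissipativity therefore gives
\[
\|v^n-x_G^n\|^2\le\ip{F^n(v^n)-x_G^{n-1}}{v^n-x_G^n}\le\big(\eps_n+\|x^{n-1}-x_G^{n-1}\|\big)\|v^n-x_G^n\|.
\]
Since $\|x^n-v^n\|\le\eps_n$, the error grows by at most $2\eps_n$ at step $n$.

\underline{Arbitrary methods.} Take $\V=\R\times\{0\}\subset\R^2$, $x^0=0$ and $x_\pm^j=(\pm j,1)$ for $j\ge1$. Let $a_1=1$ and $a_j=0$ for $j\ge2$. For each sign, define a map $g_j^\pm$ on $\V\cup\{x_\pm^j\}$ by
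\[
g_j^\pm(v,0)=\big(-2v/j,\ a_j+1+3(j-|v|)\big),\qquad g_j^\pm(x_\pm^j)=(\pm1,a_j)=x_\pm^j-x_\pm^{j-1}.
\]
We claim that
\begin{equation}\label{eq:strong}
\ip{g_j^\pm(w)-g_j^\pm(w')}{w-w'}\le-\frac1{2j}\|w-w'\|^2
\end{equation}
on this set. The claim is clear if $w,w'\in\V$. For $w=x_+^j$ and $w'=(v,0)$, the left-hand side equals
\[
\Big(1+\frac{2v}j\Big)(j-v)-1-3(j-|v|)=-\frac{2(j-v)^2}j-1+3(|v|-v)\le-\frac{(j-v)^2}{2j}-1,
\]
where we used $4j|v|\le(j+|v|)^2$ for $v<0$. This implies \eqref{eq:strong}, and the other sign follows by reflection.

Each $g_j^\pm$ is Lipschitz, with some constant $L$. By \eqref{eq:strong}, $I+\gamma g_j^\pm$ is nonexpansive for $\gamma=1/(jL^2)$. Kirszbraun's theorem \cite{Kirszbraun} states that a nonexpansive map from a subset of $\R^N$ to $\R^N$ has a nonexpansive extension to all of $\R^N$. Let $G_j^\pm$ be such an extension, and set $\tau f_\pm(\cdot,t^j)=(G_j^\pm-I)/\gamma$. These velocities are Lipschitz and dissipative, they agree on $\V$, and their FOM solutions are $x_\pm$. Comparing $x_\pm^j$ with $(\pm j,0)$ gives $\eps_j\le\|(\mp3,2)\|<4$. A trial-space method returns the same state for both problems, so its error at step $n$ is at least $n$ for one of them.
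\end{proof}

\section{Conclusions}\label{sec:concl}

For every A-stable linear multistep scheme, LSPG accumulates best-approximation errors in the $\ell^2$-norm, independently of stiffness, as long as the Jacobian varies little over the trial subspace. Galerkin projection can accumulate them in the $\ell^1$-norm. For linear dissipative systems, LSPG is minimax optimal and its worst-case error is smallest at an intermediate time step. For nonlinear dissipative systems with $\Lambda\dt\le1$, the governing parameter is $\Lambda^2T\dt$. When it is large, LSPG with backward Euler or BDF2 can amplify errors exponentially, although both the FOM and the Galerkin ROM are stable.

The analysis does not cover Runge--Kutta schemes or hyper-reduction, and the nonlinear lower bounds are proved only for the schemes named in Section~\ref{sec:nonlinear}. The lower bounds are worst-case statements and use time-dependent velocities. We report no numerical experiments, and we do not claim that the turbulent flow studied in Ref.~\cite{CBA} satisfies our assumptions with useful constants.

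\begin{thebibliography}{99}

\bibitem{Burman} E.~Burman, \emph{Consistent SUPG-method for transient transport problems: stability and convergence}, Comput. Methods Appl. Mech. Engrg., 199 (2010), pp.~1114--1123.

\bibitem{BHL} E.~Burman, P.~Hansbo, and M.~G. Larson, \emph{Normal equations and discrete energy structures for high-order streamline diffusion}, arXiv:2609.12506 (2026).

\bibitem{CBA} K.~Carlberg, M.~Barone, and H.~Antil, \emph{Galerkin v.\ least-squares Petrov--Galerkin projection in nonlinear model reduction}, J. Comput. Phys., 330 (2017), pp.~693--734; arXiv:1504.03749.

\bibitem{CBF} K.~Carlberg, C.~Bou-Mosleh, and C.~Farhat, \emph{Efficient non-linear model reduction via a least-squares Petrov--Galerkin projection and compressive tensor approximations}, Internat. J. Numer. Methods Engrg., 86 (2011), pp.~155--181.

\bibitem{GNAT} K.~Carlberg, C.~Farhat, J.~Cortial, and D.~Amsallem, \emph{The GNAT method for nonlinear model reduction: effective implementation and application to computational fluid dynamics and turbulent flows}, J. Comput. Phys., 242 (2013), pp.~623--647.

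\bibitem{Choi} Y.~Choi and K.~Carlberg, \emph{Space--time least-squares Petrov--Galerkin projection for nonlinear model reduction}, SIAM J. Sci. Comput., 41 (2019), pp.~A26--A58; arXiv:1703.04560.

\bibitem{Dahlquist} G.~Dahlquist, \emph{G-stability is equivalent to A-stability}, BIT, 18 (1978), pp.~384--401.

\bibitem{dLL} E.~de~Le\'on and C.~Lasser, \emph{Residual-based time discretization on nonlinear approximation manifolds: analysis and Gaussian applications}, arXiv:2607.15086 (2026).

\bibitem{FHS} T.~F\"uhrer, N.~Heuer, and J.~Sen~Gupta, \emph{A time-stepping DPG scheme for the heat equation}, Comput. Methods Appl. Math., 17 (2017), pp.~237--252.

\bibitem{Huang} C.~Huang, C.~R. Wentland, K.~Duraisamy, and C.~Merkle, \emph{Model reduction for multi-scale transport problems using model-form preserving least-squares projections with variable transformation}, J. Comput. Phys., 448 (2022), 110742; arXiv:2011.02072.

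\bibitem{JNP} C.~Johnson, U.~N\"avert, and J.~Pitk\"aranta, \emph{Finite element methods for linear hyperbolic problems}, Comput. Methods Appl. Mech. Engrg., 45 (1984), pp.~285--312.

\bibitem{Kirszbraun} M.~D. Kirszbraun, \emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math., 22 (1934), pp.~77--108.

\bibitem{MRiv} C.~A. Micchelli and T.~J. Rivlin, \emph{A survey of optimal recovery}, in Optimal Estimation in Approximation Theory, Plenum, New York, 1977, pp.~1--54.

\bibitem{Minty} G.~J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J., 29 (1962), pp.~341--346.

\bibitem{MR} J.~Mu\~noz-Matute and S.~Rojas, \emph{Stable time-stepping via residual minimization: finite-element and neural-network approximations for transient parabolic problems}, arXiv:2609.27548 (2026).

\bibitem{WLS} E.~J. Parish and K.~T. Carlberg, \emph{Windowed least-squares model reduction for dynamical systems}, J. Comput. Phys., 426 (2021), 109939; arXiv:1910.11388.

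\bibitem{PYTI} E.~Parish, M.~Yano, I.~Tezaur, and T.~Iliescu, \emph{Residual-based stabilized reduced-order models of the transient convection--diffusion--reaction equation obtained through discrete and continuous projection}, Arch. Comput. Methods Eng., doi:10.1007/s11831-024-10197-1; arXiv:2302.09355.

\bibitem{Zames} G.~Zames, \emph{On the input-output stability of time-varying nonlinear feedback systems, Parts I and II}, IEEE Trans. Automat. Control, 11 (1966), pp.~228--238 and 465--476.

\bibitem{Zhang} H.~Zhang, Y.~Chen, E.~Vanden-Eijnden, and B.~Peherstorfer, \emph{Sequential-in-time training of nonlinear parametrizations for solving time-dependent partial differential equations}, arXiv:2404.01145 (2024).

\end{thebibliography}
\end{document}
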